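# Coexistence in an age-structured predator–prey system: a short proof without bifurcation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walker used global bifurcation theory to construct a branch of coexistence states for a predator–prey system with diffusion and nonlocal initial conditions. We prove his theorem by one application of Schauder's fixed point theorem with a parameter. The parameter is the predator's share $\|v\|/(\|u\|+\|v\|)\in[0,1]$, whose two end values give the two semitrivial states. The system is never linearized and no index is computed. The same argument shows that the branch always joins the two semitrivial branches, as Walker conjectured, and that his integrability hypothesis on the birth rate is unnecessary.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain and $J=[0,a_m]$. Let $(\lambda_1,\varphi)$ be the principal Dirichlet eigenpair of $-\Delta$, with $\varphi>0$ and $\max\varphi=1$. Let $\alpha_1,\alpha_2,\beta_1,\beta_2>0$. For $j=1,2$, let $0\le b_j\in L_\infty(J)$ be positive near $a_m$, with $\int_J b_je^{-\lambda_1a}\,da=1$. Put $B_jw=\int_J b_j(a)w(a)\,da$. We study

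$$
\begin{aligned}
\partial_au-\Delta u+(\alpha_1u+\alpha_2v)u&=0,& u(0)&=\eta B_1u,\\
\partial_av-\Delta v+(\beta_1v-\beta_2u)v&=0,& v(0)&=\xi B_2v
\end{aligned}\tag{1}
$$

in the space
$$W=L_q(J,W^2_{q,D}(\Omega))\cap W^1_q(J,L_q(\Omega)),\qquad q>n+2,$$
where the subscript $D$ denotes Dirichlet conditions.

Solutions are always taken in the cone $W^+$ of nonnegative functions, and bifurcation refers to such solutions. Elements of $W^+\setminus\{0\}$ are called *positive*. A *coexistence state* is a solution with both components positive. Solutions with exactly one positive component are written $(u_\eta,0)$ and $(0,v_\xi)$.

### Known results

Walker [1, Theorem 2.1] showed that $u_\eta$ and $v_\xi$ exist exactly for $\eta>1$ and $\xi>1$, and are unique. For fixed $\eta>1$, this gives the branches
$$\mathfrak B_1=\{(\xi,0,v_\xi):\xi>1\},\qquad \mathfrak B_2=\{(\xi,u_\eta,0):\xi\in\mathbb R\}.$$
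His main theorem [1, Theorem 2.2], inspired by the elliptic results of Blat and Brown [4], is as follows.

> For $\eta\le1$ there is no solution with $u\ne0$. For $\eta>1$ there is a unique bifurcation point $(\xi_0,u_\eta,0)$ on $\mathfrak B_2$, with $\xi_0>0$. A branch $\mathfrak B_3$ of coexistence states emanates from it, and $\xi>\xi_0$ on $\mathfrak B_3$. This branch either (i) joins $\mathfrak B_2$ to $\mathfrak B_1$ or (ii) is unbounded. Suppose in addition that
> $$\int_J b_2(a)(1-e^{-sa})^{-1}\,da<\infty\quad\text{for some }s>0.\tag{B}$$
> Then (ii) requires $\xi$ to be unbounded, and there is $N\in(1,\infty]$ such that (i) holds for $1<\eta<N$.

Walker conjectured that $N=\infty$ under (B). His proof uses Rabinowitz's global alternative and López-Gómez's unilateral theorem. A later proof of the alternative [3, Theorem 2.4] allows cross-diffusion and uses unilateral bifurcation for Fredholm maps. It is also noted in [3] that (i) holds under additional conditions on the coefficients and birth rates. These are the only proofs I know.

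### What is new

**Theorem 1.** *For $\eta\le1$, system (1) has no solution with $u\neq0$. For $\eta,\xi>1$, the functions $u_\eta$ and $v_\xi$ exist and are unique.*

*Fix $\eta>1$, and let $S\subset\mathbb R\times W\times W$ be the set of all coexistence states $(\xi,u,v)$. There are numbers $0<\xi_0<1<\xi_1<\infty$ such that, with $P_0=(\xi_0,u_\eta,0)$ and $P_1=(\xi_1,0,v_{\xi_1})$:*

*(a) $S\cup\{P_0,P_1\}$ is compact.*

*(b) $S$ contains a connected set $\mathfrak B_3$ whose closure is $\mathfrak B_3\cup\{P_0,P_1\}$.*

*(c) $\xi_0<\xi<\xi_1$ on $S$.*

*In particular, a coexistence state exists if and only if $\xi_0<\xi<\xi_1$.*

This contains all of Walker's theorem. Solutions near a point of $\mathfrak B_2$ but not on $\mathfrak B_2$ are coexistence states, so by (a) and (b) the only bifurcation point on $\mathfrak B_2$ is $P_0$. By (c), bifurcation is to the right. Alternative (i) always holds and (ii) never does. Thus $N=\infty$, even without (B).

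The proof identifies $S\cup\{P_0,P_1\}$ with the fixed point set of one explicit family of maps, formula (8) below. This removes the following parts of the proof in [1]:

- the separate bifurcation argument that constructs $u_\eta$;
- the linearization, the algebraic multiplicity computation and the index jump;
- the global and unilateral bifurcation theorems, and the exclusion of their unwanted alternatives;
- the analysis of how the branch can leave the positive cone;
- the second linearization that identifies its endpoint.

Sections 2–4 give the complete proof. Section 5 treats the other theorems of [1] and proves the second conjecture made there.

**Credit.** No result of [1–3] is assumed. The use of a principal eigenvalue, the comparison principle, separated subsolutions and the case $m=0$ of Lemma 4(a) come from [1], and are proved again here. Fixed point maps built from normalized eigenvectors were used by Calsina and Farkas [5], and for an elliptic predator–prey model by Berestycki, Fagan and Safsten [6]. The truncation in (8) is the usual projection device for variational inequalities.

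## 2. Classical tools

Put $Q=(0,a_m)\times\Omega$ and $Y=W^{2-2/q}_{q,D}(\Omega)$. Let $X=C(\overline Q)$, with supremum norm $\|\cdot\|$. For $h\in X$ write $L_h=\partial_a-\Delta+h$. For $f\in Y$, write $f\gg0$ if $f\ge c\varphi$ for some $c>0$. These $f$ form the interior of the cone $Y^+$. A *continuum* is a compact connected Hausdorff space.

**(F1) Linear theory** [7, Chapters II and IV]. We have $W\hookrightarrow C(J,Y)$ and $Y\hookrightarrow C^1(\overline\Omega)$. The embeddings $W\hookrightarrow X$ and $W^2_{q,D}\hookrightarrow Y$ are compact. The map $w\mapsto(L_hw,w(0))$ is an isomorphism $W\to L_q(Q)\times Y$.

**(F2) Maximum principle** (see [8, §13]). Let $w\in L_q(J,W_q^2)\cap W_q^1(J,L_q)$ satisfy $L_hw\ge0$. If $w\ge0$ on the parabolic boundary, then $w\ge0$. If moreover $w\in W$ and $w(a_0)\ne0$, then $w(a)\gg0$ for $a>a_0$.

**(F3) Krein–Rutman theorem** [9, Theorem 3.2]. Let $T$ be a compact linear operator on $Y$ with $Tf\gg0$ for all $f\in Y^+\setminus\{0\}$. Then $T$ has exactly one eigenvector in $Y^+$, up to scaling. Its eigenvalue is the spectral radius $r(T)>0$.

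**(F4) Schauder's theorem with a parameter** (Leray–Schauder, Browder [10]; see [11, Theorem 1.1]). Let $D$ be a nonempty closed bounded convex subset of a Banach space, and $I$ a compact interval. Let $F:I\times D\to D$ be continuous with relatively compact range. Then the compact set $\{(t,z):F(t,z)=z\}$ contains a continuum that projects onto $I$.

**(F5) Removing endpoints.** If $P\ne P'$ lie in a continuum $K$, there is a connected set $C\subset K\setminus\{P,P'\}$ with closure $C\cup\{P,P'\}$.

We recall the proof of (F5). By Zorn's lemma, assume that $K$ is minimal among continua containing $P$ and $P'$. Neither point is isolated, so $C=K\setminus\{P,P'\}$ is dense. Suppose $C$ is the disjoint union of nonempty open sets $U$ and $V$. By minimality, $P$ and $P'$ lie in different components of $K\setminus U$, and also of $K\setminus V$. Components of a compact Hausdorff space are quasi-components, so each of these two sets splits into disjoint compact pieces containing $P$ and $P'$ respectively. The union of the two $P$-pieces and the union of the two $P'$-pieces then disconnect $K$, a contradiction.

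## 3. A single equation

In this section $(b,B)$ stands for either $(b_j,B_j)$, and $\alpha>0$ is fixed. The operator $B$ maps $W$ boundedly into $W^2_{q,D}$, hence compactly into $Y$. Since $b>0$ near $a_m$, (F2) gives

$$w\text{ positive and }L_hw\ge0\quad\Longrightarrow\quad Bw\gg0.\tag{2}$$

**Lemma 1.** *Let $h\in X$ and $\mu>0$. Call $z\in W$ a supersolution if $L_hz\ge0$ and $z(0)\ge\mu Bz$. If some positive supersolution $w$ has $L_hw\ne0$, then every supersolution $z$ is nonnegative.*

*Proof.* By (2), $w(0)\gg0$. So there is a least $t\ge0$ with $z(0)+tw(0)\ge0$. By (F2), $y=z+tw\ge0$. If $t>0$, then $L_hy\ne0$, so $y$ is positive and $y(0)\ge\mu By\gg0$. This contradicts the minimality of $t$. ∎

**Lemma 2.** *Let $\mu>1$. Let $w$ be positive, with $L_0w+\alpha w^2\ge0$ and $w(0)\ge\mu Bw$. Then $w\ge z$ for every $z\in W^+$ satisfying the two reverse inequalities. In particular,*

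$$w\ge\frac{e^{-\lambda_1a}\varphi}{\alpha(a+\varepsilon)},\qquad\text{where }\varepsilon=\frac{a_m}{\mu-1}.\tag{3}$$

*Proof.* We may assume $z\neq0$. Put $h=\alpha(w+z)$. Then $L_h(w-z)\ge0$ and $L_hw\ge\alpha zw$. Since $w>0$ in $Q$ by (2) and (F2), we have $zw\neq0$. Lemma 1 gives $w-z\ge0$.

Now let $z$ be the right side of (3). Then $L_0z=-z/(a+\varepsilon)\le-\alpha z^2$. The normalization of $b$ gives
$$\mu Bz\ge\frac{\mu\varphi}{\alpha(a_m+\varepsilon)}=\frac{\varphi}{\alpha\varepsilon}=z(0).\qquad∎$$

**Lemma 3.** *For each $h\in X$ there is exactly one pair $(\Lambda,E)=(\Lambda(h),E(h))\in\mathbb R\times W^+$ with*

$$L_hE=0,\qquad E(0)=\Lambda BE,\qquad\|E\|=1.\tag{4}$$

*We have $\Lambda>0$, and $E>0$ in $Q$. Moreover:*

*(a) $\Lambda(0)=1$, and $\Lambda(h)<\Lambda(g)$ whenever $h\le g$ and $h\ne g$.*

*(b) The map $(\Lambda,E):X\to\mathbb R\times W$ is continuous, and bounded on bounded sets.*

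*Proof.* For $f\in Y$, let $Tf=Bw$, where $L_hw=0$ and $w(0)=f$. By (F1) and (2), the operator $T$ satisfies the hypotheses of (F3). This gives existence and uniqueness, with $\Lambda=1/r(T)$. Strict positivity of $E$ follows from (F2).

(a) For $h=0$ the pair is $(1,e^{-\lambda_1a}\varphi)$. Suppose that $h\le g$, $h\ne g$ and $\Lambda(h)\ge\Lambda(g)$. Then Lemma 1 applies with potential $g$, $\mu=\Lambda(g)$ and $w=E(h)$. It yields $-E(g)\ge0$, which is false.

(b) Ehrling's inequality for $W^2_{q,D}\hookrightarrow Y\hookrightarrow C(\overline\Omega)$ gives $\|Bw\|_Y\le\sigma\|w\|_W+C_\sigma\|w\|$ for every $\sigma>0$. Taking $\sigma$ small and using (F1), we get, for $w\in W$ and $0\le\mu\le R$,

$$\|w\|_W\le C_R\big(\|L_0w\|_{L_q}+\|w(0)-\mu Bw\|_Y+\|w\|\big).\tag{5}$$

If $\|h\|\le c$, then $\Lambda(h)\le\Lambda(c)$, so (5) bounds $E(h)$ in $W$.

Now let $h_k\to h$, with pairs $(\Lambda_k,E_k)$. Every subsequence has a further subsequence along which $\Lambda_k$ converges to some $\mu$ and $E_k$ converges in $X$. Along it, $L_0E_k=-h_kE_k$ converges in $X$, and $E_k(0)-\mu BE_k=(\Lambda_k-\mu)BE_k\to0$ in $Y$. By (5), $E_k$ is Cauchy in $W$. The limit pair satisfies (4), so it equals $(\Lambda(h),E(h))$. ∎

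**Lemma 4.**

*(a) Let $w\in W^+$ satisfy $L_0w+\alpha w^2\le mw$ and $w(0)=\mu Bw$, where $m,\mu\in[0,R]$. Then $\|w\|\le C(R)$.*

*(b) For each $c>0$, we have $\Lambda\big(c\varphi/(a+\varepsilon)\big)\to\infty$ as $\varepsilon\downarrow0$.*

*Proof.* (a) Put $k=\max w(0)$ and $\psi(a)=ke^{ma}/(1+\alpha ka)$. Then $\psi'+\alpha\psi^2\ge m\psi$. Applying (F2) to $\psi-w$, with $h=\alpha(\psi+w)-m$, gives $w\le\psi$. The initial condition therefore implies
$$k\le R\,\|b\|_\infty\,e^{Ra_m}\,\alpha^{-1}\log(1+\alpha a_mk).$$
This bounds $k$, and hence $w$.

(b) Let $h=c\varphi/(a+\varepsilon)$, $\Lambda=\Lambda(h)$ and $E=E(h)$. Let $\zeta$ solve $-\Delta\zeta=1$ in $\Omega$ with $\zeta=0$ on $\partial\Omega$. Then $\zeta>0$ in $\Omega$, and $c\varphi\ge c'\zeta$ for some $c'>0$. Put $y(a)=\int_\Omega E(a)\zeta>0$.

Testing $L_hE=0$ with $\zeta$ gives $y'\le-\int_\Omega E$. So $y$ decreases and $\int_QE\le y(0)$. Integrating $L_hE=0$ over $Q$ gives $\int_QhE\le\int_\Omega E(0)$, because the outer normal derivative of $E$ is nonpositive. Therefore
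$$c'y(a)\log(1+a/\varepsilon)\le\int_QhE\le\int_\Omega E(0)\le\Lambda\|b\|_\infty\int_QE\le\Lambda\|b\|_\infty\,y(0).$$
Since $y(0)=\Lambda\int_Jby$, we obtain
$$1\le\Lambda\int_Jb(a)\min\Big\{1,\frac{\Lambda\|b\|_\infty}{c'\log(1+a/\varepsilon)}\Big\}\,da.$$
If $\Lambda$ stayed bounded along a sequence $\varepsilon\to0$, the right side would tend to $0$ by dominated convergence, a contradiction. ∎

## 4. Proof of Theorem 1

Let $(\Lambda_j,E_j)$ be the maps of Lemma 3 for $b=b_j$. For a pair $(u,v)$ write
$$h_1=\alpha_1u+\alpha_2v,\qquad h_2=\beta_1v-\beta_2u.$$
By Lemma 3, a nonnegative pair solves (1) if and only if

$$u=\|u\|E_1(h_1),\qquad v=\|v\|E_2(h_2),\tag{6}$$

and

$$\eta=\Lambda_1(h_1)\ \text{ if }u\ne0,\qquad\xi=\Lambda_2(h_2)\ \text{ if }v\ne0.\tag{7}$$

In particular, $u\ne0$ forces $\eta>\Lambda_1(0)=1$. This is the first assertion of the theorem.

**Step 1: an a priori bound.** *For each $R>1$ there is $M(R)>0$ such that (6) and $\Lambda_1(h_1)\le R$ imply $\|u\|+\|v\|<M(R)$.*

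Lemma 4(a) with $m=0$ bounds $u$. Suppose $v\ne0$, and put $\xi=\Lambda_2(h_2)$. If $\xi>1$, then (3) applies to $v$, because $L_0v+\beta_1v^2=\beta_2uv\ge0$. Hence
$$R\ge\Lambda_1(\alpha_2v)\ge\Lambda_1\Big(\frac{c\varphi}{a+\varepsilon}\Big),\qquad c=\frac{\alpha_2e^{-\lambda_1a_m}}{\beta_1},\quad\varepsilon=\frac{a_m}{\xi-1}.$$
By Lemma 4(b), $\xi$ is bounded in terms of $R$. Lemma 4(a) with $m=\beta_2\|u\|$ now bounds $v$.

**Step 2: the map.** Fix $\eta>1$, and take $M=M(R)$ for any $R\ge\eta$. Let
$$D=\{(u,v)\in X\times X:\ u,v\ge0,\ \|u\|+\|v\|\le M\}.$$
Write $[t]_0^M$ for the point of $[0,M]$ nearest to $t$. Define $F_\eta:[0,1]\times D\to D$ by

$$
\begin{aligned}
F_\eta(\theta,u,v)&=\rho\,\big((1-\theta)E_1(h_1),\ \theta E_2(h_2)\big),\\
\rho&=\big[\,\|u\|+\|v\|+\eta-\Lambda_1(h_1)\,\big]_0^M.
\end{aligned}\tag{8}
$$

By Lemma 3(b), $F_\eta$ is continuous and bounded as a map into $W\times W$. Its range is therefore relatively compact in $X\times X$. By (F4), the compact set
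$$\mathcal F=\{(\theta,u,v):F_\eta(\theta,u,v)=(u,v)\}$$
contains a continuum $K$ on which $\theta$ takes every value in $[0,1]$.

**Step 3: the fixed points.** On $\mathcal F$ we have $\|u\|=(1-\theta)\rho$ and $\|v\|=\theta\rho$. So (6) holds, and
$$\rho=[\rho+\eta-\Lambda_1(h_1)]_0^M.$$
If $\rho=0$, then $h_1=0$ and the right side is $[\eta-1]_0^M>0$, a contradiction. If $\rho=M$, then $\Lambda_1(h_1)\le\eta$, contradicting Step 1. Hence $0<\rho<M$, and so $\Lambda_1(h_1)=\eta$.

Thus every fixed point is a nonzero solution of (1) with $\xi=\Lambda_2(h_2)$. There are three cases.

*Case $0<\theta<1$.* The pair is a coexistence state. Conversely, by (6), (7) and Step 1, every coexistence state is a fixed point with $\theta=\|v\|/(\|u\|+\|v\|)$.

*Case $\theta=0$.* Here $v=0$ and $u$ is positive. Since $K$ contains such a point, $u_\eta$ exists. By Lemma 2 it is unique and nondecreasing in $\eta$. The data $\alpha_1,b_1$ were arbitrary, so the same holds for $v_\xi$ when $\xi>1$. The solution in this case is $P_0$, with
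$$\xi_0=\Lambda_2(-\beta_2u_\eta)\in(0,1).$$

*Case $\theta=1$.* Here $u=0$ and $v=v_\xi$, where $\xi=\Lambda_2(\beta_1v)>1$ satisfies

$$\Lambda_1(\alpha_2v_\xi)=\eta.\tag{9}$$

The map $\xi\mapsto v_\xi$ is nondecreasing, and it is injective by (7). So the left side of (9) is strictly increasing in $\xi$. Since $K$ contains a point with $\theta=1$, equation (9) has exactly one root $\xi_1>1$. The solution in this case is $P_1$.

**Step 4: conclusion.** By Step 3, the map $(\theta,u,v)\mapsto(\Lambda_2(h_2),u,v)$ sends $\mathcal F$ onto $S\cup\{P_0,P_1\}$. It is continuous into $\mathbb R\times W\times W$, because $(u,v)=F_\eta(\theta,u,v)$ on $\mathcal F$. This proves (a). The image of $K$ is a continuum containing $P_0$ and $P_1$, so (F5) gives (b).

For (c), let $(\xi,u,v)\in S$. Lemma 2 gives $u\le u_\eta$, so
$$\xi=\Lambda_2(\beta_1v-\beta_2u)>\Lambda_2(-\beta_2u_\eta)=\xi_0.$$
If $\xi\le1$, then $\xi<\xi_1$ trivially. If $\xi>1$, Lemma 2 gives $v\ge v_\xi$, so
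$$\eta=\Lambda_1(\alpha_1u+\alpha_2v)>\Lambda_1(\alpha_2v_\xi),$$
and again $\xi<\xi_1$. By (b) and (c), the $\xi$-projection of $\mathfrak B_3$ is exactly $(\xi_0,\xi_1)$. ∎

Since $\Lambda=1/r(T)$, the numbers $\xi_0$ and $\xi_1$ agree with those defined by spectral radii in [1].

## 5. The remaining results of Walker's paper

This section is not needed for Theorem 1. Besides existence and uniqueness, [1, Theorem 2.1] asserts part (a) of Theorem 2 below. Theorems 2.3 and 2.4 of [1] fix $\xi$ and vary $\eta$. They give an unbounded branch when $\xi>1$, and a local branch when $\delta<\xi<1$ for some $\delta\in[0,1)$. The local branch was extended globally in [2, Theorem 1.5]. In both cases, unboundedness in $\eta$ was proved under (B). Walker conjectured that $\delta=0$.

**Theorem 2.**

*(a) The map $\eta\mapsto u_\eta$ belongs to $C^\infty((1,\infty),W)$, and $\|u_\eta\|_W\to\infty$ as $\eta\to\infty$.*

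*(b) Fix $\xi>0$ with $\xi\ne1$, and let $S'$ be the set of coexistence states $(\eta,u,v)$. There is $\eta_*>1$ with the following properties. Put $P_*=(\eta_*,0,v_\xi)$ if $\xi>1$, and $P_*=(\eta_*,u_{\eta_*},0)$ if $\xi<1$. Then $\eta>\eta_*$ on $S'$, and $S'\cup\{P_*\}$ is closed. Moreover, $S'$ contains a connected set that has $P_*$ in its closure and whose $\eta$-projection is $(\eta_*,\infty)$.*

So $P_*$ is the only point from which coexistence states bifurcate, $\delta=0$, and (B) is again unnecessary. We do not reprove the additional fact, obtained in [1] from the Crandall–Rabinowitz theorem, that for $\xi<1$ the branch is a curve near $P_*$.

*Proof.* (a) By (3), $\|u_\eta\|\ge(\eta-1)/(\alpha_1a_m)$, which gives the limit.

The map $(\eta,u)\mapsto(L_0u+\alpha_1u^2,\ u(0)-\eta B_1u)$ is smooth from $\mathbb R\times W$ to $L_q(Q)\times Y$. Its $u$-derivative at $(\eta,u_\eta)$ is
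$$z\mapsto(L_{2\alpha_1u_\eta}z,\ z(0)-\eta B_1z).$$
This is a compact perturbation of an isomorphism. It is injective by Lemma 1, applied to $\pm z$ with $w=u_\eta$, so it is invertible. The implicit function theorem gives a smooth local curve of zeros. These satisfy $u(0)\gg0$, so they are positive by (F2). By uniqueness, they are the functions $u_\eta$.

(b) We first find $\eta_*$. By (9), $\xi_1(\eta)$ is a strictly increasing bijection of $(1,\infty)$ onto itself. By (a) and Lemma 3, $\xi_0(\eta)$ is continuous and strictly decreasing. We claim that its range is $(0,1)$.

As $\eta\downarrow1$, the functions $u_\eta$ stay in a compact subset of $X$, by Step 1, (6) and Lemma 3(b). Any limit $u\ge0$ has $\Lambda_1(\alpha_1u)=1$, so $u=0$. Thus $\xi_0(\eta)\to1$.

For $\eta\to\infty$, take a ball $G$ with $\overline G\subset\Omega$ and principal Dirichlet eigenpair $(\lambda,\chi)$, $\chi>0$. Put $y(a)=\int_G\chi\,E_2(-\beta_2u_\eta)(a)$. Green's formula and (3) give
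$$y'\ge\Big(-\lambda+\frac{c}{a+\varepsilon}\Big)y,\qquad\varepsilon=\frac{a_m}{\eta-1},$$
with $c>0$ independent of $\eta$. Hence
$$\frac1{\xi_0(\eta)}=\int_Jb_2(a)\frac{y(a)}{y(0)}\,da\ge\int_Jb_2(a)e^{-\lambda a}(1+a/\varepsilon)^c\,da\longrightarrow\infty.$$
This proves the claim.

Define $\eta_*$ by $\xi_1(\eta_*)=\xi$ if $\xi>1$, and by $\xi_0(\eta_*)=\xi$ if $\xi<1$. Then $\xi_0(\eta)<\xi<\xi_1(\eta)$ exactly when $\eta>\eta_*$. By Theorem 1, $\eta>\eta_*$ on $S'$.

Now fix $R>\eta_*$ and $M=M(R)$. Apply (F4), with parameter $\eta\in[\eta_*,R]$, to the following self-map of $[0,1]\times D$:
$$(\theta,u,v)\mapsto\big([\theta+\xi-\Lambda_2(h_2)]_0^1,\ F_\eta(\theta,u,v)\big).$$
By Step 3, its fixed points are exactly those of the following three kinds:

- $\theta=0$, $(u,v)=(u_\eta,0)$ and $\xi\le\xi_0(\eta)$;
- $\theta=1$, $(u,v)=(0,v_{\xi_1(\eta)})$ and $\xi\ge\xi_1(\eta)$;
- $(\eta,u,v)\in S'$ and $\theta=\|v\|/(\|u\|+\|v\|)$.

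For $\eta>\eta_*$ only the third kind occurs. For $\eta=\eta_*$ the only possibility is $(\eta,u,v)=P_*$.

Let $Z=S'\cup\{P_*\}$. As in Step 4, $Z\cap\{\eta\le R\}$ is compact and contains a continuum $K_R$ joining $P_*$ to $\{\eta=R\}$. Hence $Z$ is closed and locally compact. In its one-point compactification, the closure of $\bigcup_RK_R$ is a continuum containing $P_*$ and $\infty$. Applying (F5) to these two points gives the required connected set. ∎
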